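\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\S{\mathfrak{S}}
\def\C{\mathfrak{C}}
\def\T{\mathfrak{T}}
\def\B{\mathfrak{B}}
\def\F{\mathfrak{F}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the energy-constrained\\ Kretschmann-Schlingemann-Werner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Shirokov's version of the
Kretschmann-Schlingemann-Werner theorem, according to which the
energy-constrained Bures distance between two CP linear maps is the minimal
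operator \emph{E}-norm distance between their Stinespring operators. The optimal
operators are read off from one separating hyperplane. The proof needs no minimax
theorem, no compactness, no uniqueness of the Stinespring representation and no
theory of the \emph{E}-norms.

The argument works for any bounded convex set of inputs and therefore covers
unbounded CP maps as well. It also gives a short proof of the sharp form of the
theorem in which one Stinespring operator is prescribed.
\end{abstract}

\tableofcontents

\section{Introduction}

Completely positive (CP) linear maps between spaces of trace-class operators
describe the evolution of open quantum systems. By Stinespring's theorem
\cite{St}, each of them is a conjugation by an operator followed by a partial
trace. Kretschmann, Schlingemann and Werner \cite{KSW0,KSW} showed that this
description is stable: two CP maps are close in the $cb$-norm exactly when their
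Stinespring operators can be chosen close in the operator norm.

For infinite-dimensional systems these norms are often too strong, and one tests
maps and operators only on states of bounded energy. Shirokov
\cite[Theorem 1]{ECN} proved that the Kretschmann-Schlingemann-Werner (KSW)
theorem survives this restriction for an arbitrary positive energy operator
$G$.\footnote{The case of quantum channels and an operator $G$ with discrete
spectrum was treated earlier in \cite{CSR}.}

In this article we give a shorter proof of Shirokov's theorem in its full
generality. Fix Stinespring operators $V$ and $W$ of the two maps and put
$\Lambda(\rho)=\Tr_B W\rho V^*$. The distance between $V$ and $W$ at an input
$\rho$ is expressed through $\re\Tr\Lambda(\rho)$. The Bures distance between the
outputs is given by the same formula with $\|\Lambda(\rho)\|_1$ in its place. A
bound on the Bures distance therefore says that a certain convex set misses the
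open cone lying above the graph of the trace norm. A hyperplane between these two
sets is a contraction on the environment, and this contraction gives the optimal
Stinespring operators.

The earlier proofs known to us pass through a minimax theorem. This is so for
\cite{KSW0,KSW,ECN} and for the condensed finite-dimensional accounts in
\cite{vE} and \cite[Section 2]{Singh}. The proof in \cite{ECN}, modelled on
\cite{KSW}, uses in addition
\begin{itemize}
\item a description of all common representations of the two maps, based on the
uniqueness of the Stinespring representation;
\item the $\sigma$-weak compactness of the unit ball of the algebra of bounded
operators;
\item Uhlmann's maximization over purifications and the monotonicity of the Bures
distance;
\item concavity, Cauchy-Schwarz and tensor product properties of the
\emph{E}-norms;
\item results on extreme points of the set of states with bounded energy
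\cite{WS}, which reconcile the two definitions of the \emph{E}-norm.
\end{itemize}
Neither the minimax theorem nor any of these is invoked below. Apart from basic
operator theory, we quote only the existence of a Stinespring representation and
the Hahn-Banach separation theorem. Convex duality is thus still present, since
separation is a classical source of minimax theorems \cite{MO,BZ}. The gain comes
from applying it directly in the trace class, where it produces the minimizer at
once. The formula turning a contraction into a pair of Stinespring operators is
that of \cite{KSW}.

Section 2 contains two elementary lemmas. In Section 3 we show, by a choice of
phases, that the two definitions of the operator \emph{E}-norm agree. The theorem
is proved in Section 4, where we also deduce Theorem 2 of \cite{ECN} in its sharp
form. In Section 5 the result is extended to unbounded CP maps.

\section{Preliminaries}

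All Hilbert spaces are complex and separable. We write $\B(\H)$, $\T(\H)$,
$\T_+(\H)$ and $\S(\H)$ for the sets of bounded operators, trace-class operators,
positive trace-class operators and states on $\H$. The trace norm and the
Hilbert-Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$. We abbreviate
$\H_A\otimes\H_R$ to $\H_{AR}$ and $\Tr_R\omega$ to $\omega_A$.

The \emph{Bures distance} between $\sigma,\tau\in\T_+(\H)$ is defined by
$$
\beta(\sigma,\tau)^2=\Tr\sigma+\Tr\tau-2\|\sqrt{\sigma}\sqrt{\tau}\|_1 .
$$
The facts in the first lemma are known. Formula (\ref{b-formula}) is the
computation behind Uhlmann's theorem \cite{U}, and the left inequality in
(\ref{b-trace}) follows from the Powers-St{\o}rmer inequality \cite{PS}. We include
the proofs.

\begin{lemma}\label{vec}
Let $\varphi,\psi\in\H\otimes\K$, $\sigma=\Tr_{\K}|\varphi\rangle\langle\varphi|$
and $\tau=\Tr_{\K}|\psi\rangle\langle\psi|$. Then
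\begin{gather}
\beta(\sigma,\tau)^2=\|\varphi\|^2+\|\psi\|^2
-2\bigl\|\Tr_{\H}|\psi\rangle\langle\varphi|\bigr\|_1\leq\|\varphi-\psi\|^2,
\label{b-formula}\\
\beta(\sigma,\tau)^2\leq\|\sigma-\tau\|_1\leq(\|\varphi\|+\|\psi\|)\,\|\varphi-\psi\|.
\label{b-trace}
\end{gather}
\end{lemma}

\begin{proof}
Take an orthonormal basis $\{e_k\}$ of $\K$ and write
$\varphi=\sum_k Xe_k\otimes e_k$ and $\psi=\sum_k Ye_k\otimes e_k$ with
Hilbert-Schmidt operators $X,Y:\K\to\H$. Then $\sigma=XX^*$, $\tau=YY^*$, and
$\Tr_{\H}|\psi\rangle\langle\varphi|$ is the transpose of $X^*Y$. The norm
$\|AZ\|_1=\Tr\sqrt{Z^*A^*AZ}$ depends on $A$ only through $A^*A$, so
$$
\|X^*Y\|_1=\|\sqrt{\sigma}\,Y\|_1=\|Y^*\sqrt{\sigma}\|_1=\|\sqrt{\tau}\sqrt{\sigma}\|_1 .
$$
Together with $\|X^*Y\|_1\geq\re\Tr X^*Y=\re\langle\varphi|\psi\rangle$ this gives
(\ref{b-formula}).

The right inequality in (\ref{b-trace}) follows from
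$\sigma-\tau=X(X-Y)^*+(X-Y)Y^*$ and $\|AZ\|_1\leq\|A\|_2\|Z\|_2$. For the left one,
let $\{f_k\}$ be an orthonormal eigenbasis of $\sqrt{\sigma}-\sqrt{\tau}$ with
eigenvalues $d_k$. Then
$\langle f_k|\sigma-\tau|f_k\rangle=d_k\langle f_k|\sqrt{\sigma}+\sqrt{\tau}|f_k\rangle$,
and the last factor is at least $|d_k|$. Hence
\[
\|\sigma-\tau\|_1\geq\sum_k d_k^2=\Tr\sigma+\Tr\tau-2\Tr\sqrt{\sigma}\sqrt{\tau}
\geq\beta(\sigma,\tau)^2.\qedhere
\]
\end{proof}

We use the separation theorem in the following form \cite[Theorem 3.4(a)]{Rudin}:
if $M$ and $U$ are disjoint nonempty convex subsets of a real normed space and $U$
is open, then there are a continuous linear functional $f$ and a number $\gamma$
such that $f\leq\gamma$ on $M$ and $f>\gamma$ on $U$. Recall also that
$\T(\K)^*=\B(\K)$, so the continuous real-linear functionals on $\T(\K)$ are the
maps $T\mapsto\re\Tr CT$, $C\in\B(\K)$, and such a map has norm $\|C\|$.

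\begin{lemma}\label{sep}
Let $M$ be a nonempty convex subset of $\,\T(\K)\times\mathbb{R}$ such that
$s\leq\|T\|_1$ for all $(T,s)\in M$. Then there is a contraction $C\in\B(\K)$ such
that $s\leq\re\Tr CT$ for all $(T,s)\in M$.
\end{lemma}

\begin{proof}
Separate $M$ from the open convex cone $U=\{(T,s)\,|\,s>\|T\|_1\}$. Since $U$ is a
cone, $\gamma\leq0$ and $f\geq0$ on $U$. Since $U$ is open and $f\neq0$, in fact
$f>0$ on $U$. So we may normalize $f(0,1)=1$, and then $f(T,s)=s-\re\Tr CT$ for
some $C\in\B(\K)$. The positivity of $f$ on $U$ gives $\|C\|\leq1$, and the
inequality $f\leq0$ on $M$ is the claim.
\end{proof}

\section{Two definitions of the operator \emph{E}-norm}

Let $G$ be a positive self-adjoint operator on $\H_A$ whose spectrum contains $0$,
and let $E>0$. Denote by $\Pi_N$ the spectral projector of $G$ for the interval
$[0,N]$, and put $\Tr G\rho=\sup_N\Tr\Pi_NG\rho$ for $\rho\in\T_+(\H_A)$. The set
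$$
\C=\{\rho\in\S(\H_A)\,|\,\Tr G\rho\leq E\}
$$
is nonempty and convex. The \emph{operator E-norm} \cite{CSR,ECN} of a bounded
operator $X$ from $\H_A$ to another Hilbert space is
\begin{equation}\label{e-norm}
\|X\|_E^G=\sup_{\rho\in\C}\sqrt{\Tr X\rho X^*}.
\end{equation}

In \cite{ECN} this norm is also defined by the same supremum over pure states. The
two definitions were shown to agree in \cite{WS}; a related reduction, based on
the convexity of joint numerical ranges, appears in \cite{BDLR}. We work with
(\ref{e-norm}) throughout, and the next proposition serves only to show that the
results hold for either definition. Its proof adapts the choice of phases familiar
from the Toeplitz-Hausdorff theorem and from rank-one decompositions in quadratic
optimization \cite{SZ}.

\begin{proposition}\label{pure}
For any bounded operator $X$ on $\H_A$ (with values in any Hilbert space) and any
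$\rho\in\C$ there is a unit vector $\psi\in\D(\sqrt{G})$ such that
$\|\sqrt{G}\psi\|^2\leq E$ and $\|X\psi\|^2\geq\Tr X\rho X^*$.
\end{proposition}

\begin{proof}
Write $\rho=\sum_{k\geq1}|\varphi_k\rangle\langle\varphi_k|$ with mutually
orthogonal vectors $\varphi_k$. They lie in $\D(\sqrt{G})$, and
$\sum_k\|\sqrt{G}\varphi_k\|^2\leq E$. Put $\psi_0=0$ and
$\psi_n=\psi_{n-1}+z_n\varphi_n$, where $|z_n|=1$ and
$$
\re z_n\langle\sqrt{G}\psi_{n-1}|\sqrt{G}\varphi_n\rangle\leq0
\leq\re z_n\langle X\psi_{n-1}|X\varphi_n\rangle .
$$
Such a number $z_n$ exists, because each inequality holds on a closed half of the
unit circle and two closed half-circles always meet. By induction,
$\|\sqrt{G}\psi_n\|^2\leq\sum_{k\leq n}\|\sqrt{G}\varphi_k\|^2\leq E$ and
$\|X\psi_n\|^2\geq\sum_{k\leq n}\|X\varphi_k\|^2$. By orthogonality, $\psi_n$
converges to a unit vector $\psi$. Passing to the limit gives
$\|X\psi\|^2\geq\Tr X\rho X^*$ and $\|\sqrt{G}\,\Pi_N\psi\|^2\leq E$ for every $N$.
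\end{proof}

\section{The KSW theorem under an energy constraint}

By Stinespring's theorem \cite{St}, every CP linear map
$\Phi:\T(\H_A)\to\T(\H_B)$ has the form $\Phi(\rho)=\Tr_{\K}V\rho V^*$ for some
Hilbert space $\K$ (the environment) and some bounded operator
$V:\H_A\to\H_B\otimes\K$ (a Stinespring operator).\footnote{Nothing is lost by
taking $\K$ separable, since the range of $V$ is separable.} If $J:\K\to\K'$ is an
isometry, then $(I_B\otimes J)V$ is again a Stinespring operator of $\Phi$. So any
two CP maps $\Phi$ and $\Psi$ have a \emph{common representation}
\begin{equation}\label{common}
\Phi(\rho)=\Tr_{\K}V\rho V^*,\qquad\Psi(\rho)=\Tr_{\K}W\rho W^*,
\end{equation}
and any infinite-dimensional space can serve as $\K$.

Let $\H_R$ be infinite-dimensional. The \emph{energy-constrained $cb$-norm}
\cite{SCT,Winter} of a Hermitian-preserving map $\Theta$ and the
\emph{energy-constrained Bures distance} \cite{CID} are
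\begin{align}
\|\Theta\|^G_{\mathrm{cb},E}&=\sup_{\omega}\|\Theta\otimes\id_R(\omega)\|_1,
\label{cb}\\
\beta_E^G(\Phi,\Psi)&=\sup_{\omega}
\beta\bigl(\Phi\otimes\id_R(\omega),\Psi\otimes\id_R(\omega)\bigr),\label{bures}
\end{align}
where $\omega$ runs over the operators in $\T_+(\H_{AR})$ with $\omega_A\in\C$.
The following statement is Theorem 1 of \cite{ECN}. For $G=0$ it is the KSW
theorem for maps between trace classes.

\begin{theorem}\label{main}
For any CP linear maps $\Phi,\Psi:\T(\H_A)\to\T(\H_B)$ we have\footnote{If
$\Phi=\Psi=0$, the fraction is read as $0$.}
$$
\frac{\|\Phi-\Psi\|^G_{\mathrm{cb},E}}
{\sqrt{\|\Phi\|^G_{\mathrm{cb},E}}+\sqrt{\|\Psi\|^G_{\mathrm{cb},E}}}
\leq\inf_{V,W}\|V-W\|_E^G=\beta_E^G(\Phi,\Psi)
\leq\sqrt{\|\Phi-\Psi\|^G_{\mathrm{cb},E}},
$$
where the infimum is taken over all common representations (\ref{common}). This
infimum is attained.
\end{theorem}

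\begin{proof}
Put $b=\beta_E^G(\Phi,\Psi)$ and take any common representation (\ref{common}).

\smallskip
\emph{The inequalities.} Let $\omega_A\in\C$, and let $\eta\in\H_{ARR'}$ be a
purification of $\omega$. Regard $\varphi=(V\otimes I)\eta$ and
$\psi=(W\otimes I)\eta$ as vectors in $\H_{BR}\otimes(\K\otimes\H_{R'})$. Their
marginals on $\H_{BR}$ are $\Phi\otimes\id_R(\omega)$ and
$\Psi\otimes\id_R(\omega)$, and by the definitions
$$
\|\varphi\|^2\leq\|\Phi\|^G_{\mathrm{cb},E},\qquad
\|\psi\|^2\leq\|\Psi\|^G_{\mathrm{cb},E},\qquad
\|\varphi-\psi\|\leq\|V-W\|_E^G .
$$
Applying Lemma \ref{vec} and taking the supremum over $\omega$, we obtain
$b\leq\|V-W\|_E^G$ and
$$
b^2\leq\|\Phi-\Psi\|^G_{\mathrm{cb},E}\leq
\Bigl(\sqrt{\|\Phi\|^G_{\mathrm{cb},E}}+\sqrt{\|\Psi\|^G_{\mathrm{cb},E}}\Bigr)
\|V-W\|_E^G .
$$
It remains to find a common representation with $\|V'-W'\|_E^G\leq b$.

\smallskip
\emph{The optimal representation.} Consider the linear maps
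$$
t(\rho)=\Tr\Phi(\rho)+\Tr\Psi(\rho),\qquad\Lambda(\rho)=\Tr_BW\rho V^*\in\T(\K).
$$
Let $\eta\in\H_{AR}$ be a purification of $\rho\in\C$. The vectors
$\varphi=(V\otimes I)\eta$ and $\psi=(W\otimes I)\eta$ in $\H_{BR}\otimes\K$
satisfy $\Tr_{BR}|\psi\rangle\langle\varphi|=\Lambda(\rho)$. So the equality in
(\ref{b-formula}) and the definition of $b$ give
\begin{equation}\label{before}
t(\rho)-2\|\Lambda(\rho)\|_1\leq b^2\qquad\text{for all }\rho\in\C.
\end{equation}
Lemma \ref{sep}, applied to the convex set
$\{(2\Lambda(\rho),\,t(\rho)-b^2)\,|\,\rho\in\C\}$, gives a contraction $C$ on $\K$
such that
\begin{equation}\label{after}
t(\rho)-2\re\Tr C\Lambda(\rho)\leq b^2\qquad\text{for all }\rho\in\C.
\end{equation}
Define isometries $J_0,J:\K\to\K\oplus\K$ by
$$
J_0\xi=\xi\oplus0,\qquad J\xi=C\xi\oplus\sqrt{I-C^*C}\,\xi .
$$
The operators $V'=(I_B\otimes J_0)V$ and $W'=(I_B\otimes J)W$ form a common
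representation of $\Phi$ and $\Psi$, and
\begin{equation}\label{square}
\Tr(V'-W')\rho(V'-W')^*=t(\rho)-2\re\Tr J_0^*J\Lambda(\rho).
\end{equation}
Since $J_0^*J=C$, it follows from (\ref{after}) that $\|V'-W'\|_E^G\leq b$.
\end{proof}

\begin{remark}
For quantum channels $t(\rho)=2$, and the argument has a simple picture. The number
$1-b^2/2$ is the trace-norm distance from the origin to the convex set
$\Lambda(\C)$, and $C$ is a functional realizing this distance. For $G=0$ the
expression of the channel fidelity as $\inf_\rho\|\Lambda(\rho)\|_1$ is due to
Belavkin, D'Ariano and Raginsky \cite{BDR}.
\end{remark}

\begin{remark}\label{convex}
The operator $G$ enters the proof only through the set $\C$. Theorem \ref{main}
and its proof remain valid word for word if $\C$ is replaced in (\ref{e-norm}),
(\ref{cb}) and (\ref{bures}) by any nonempty bounded convex subset of
$\T_+(\H_A)$.
\end{remark}

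In applications the Stinespring operator of one of the maps is often prescribed.
Part A of the next corollary is Theorem 2A of \cite{ECN}. Part B is Theorem 2B of
\cite{ECN} with the factor $2$ removed, an improvement obtained in \cite{OPT} by a
two-level approximation argument. Here it follows from (\ref{after}) and the
standard weak approximation of a contraction by isometries.\footnote{For
finite-dimensional environments see \cite{vE,Singh}.}

\begin{corollary}\label{fixed}
Let $V$ be a Stinespring operator of $\,\Phi$ with an infinite-dimensional
environment $\K$, and let $\Psi:\T(\H_A)\to\T(\H_B)$ be any CP linear map.

\smallskip\noindent
{\rm A)} The map $\Psi$ has a Stinespring operator $W'$ with the environment
$\K\oplus\K$ such that $\|(V\oplus0)-W'\|_E^G=\beta_E^G(\Phi,\Psi)$.

\smallskip\noindent
{\rm B)} If all the projectors $\Pi_N$ have finite rank, then
$\inf_W\|V-W\|_E^G=\beta_E^G(\Phi,\Psi)$, where $W$ runs over the Stinespring
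operators of $\,\Psi$ with the environment $\K$.
\end{corollary}

\begin{proof}
Choose a Stinespring operator $W$ of $\Psi$ with the environment $\K$, and let $b$
and $C$ be as in the proof of Theorem \ref{main}. Part A is contained in that
proof.

For part B, take finite-rank projectors $P_n$ increasing to the identity on $\K$.
Put $Q_n=I-P_n$, and let $U_n$ be an isometry of $\K$ onto $Q_n\K$. Then
$$
J_n=P_nC+U_n\sqrt{I-C^*P_nC}
$$
is an isometry on $\K$, and $J_n-C=Q_n(J_n-C)$. So $W_n=(I_B\otimes J_n)W$ is a
Stinespring operator of $\Psi$. Put $X_n=(I_B\otimes Q_n)V$. For $\rho\in\C$ we have
$$
|\Tr(J_n-C)\Lambda(\rho)|=|\Tr(I_B\otimes(J_n-C))W\rho X_n^*|
\leq2\|W\|\,\|X_n\sqrt{\rho}\|_2 .
$$
Formula (\ref{square}) with the isometries $I$ and $J_n$, together with
(\ref{after}), now gives
$$
b^2\leq\bigl[\|V-W_n\|_E^G\bigr]^2\leq b^2+4\|W\|\,\|X_n\|_E^G .
$$
Since $\Tr(I-\Pi_N)\rho\leq E/N$ on $\C$, we have
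$\|X_n\|_E^G\leq\|X_n\Pi_N\|+\|V\|\sqrt{E/N}$. For fixed $N$ the first term tends
to zero, because $X_n\to0$ strongly and $\Pi_N$ has finite rank. As $N$ is
arbitrary, $\|X_n\|_E^G\to0$.
\end{proof}

\section{The theorem for unbounded CP maps}

A linear operator $V:\D(\sqrt{G})\to\H_B\otimes\K$ is \emph{$\sqrt{G}$-bounded} if
$\|V\varphi\|^2\leq c\,(\|\varphi\|^2+\|\sqrt{G}\varphi\|^2)$ for some $c$ and all
$\varphi\in\D(\sqrt{G})$. For $\rho=\sum_i|\varphi_i\rangle\langle\varphi_i|$ of
finite energy one puts $V\rho V^*=\sum_i|V\varphi_i\rangle\langle V\varphi_i|$.
The maps $\Phi(\rho)=\Tr_{\K}V\rho V^*$ obtained in this way form the cone
$\F_G(A,B)$ studied in \cite{SPM}. The map $\Phi\otimes\id_R$ is defined in the
same way by the $\sqrt{G}\otimes I_R$-bounded extension of $V\otimes I_R$, so
definitions (\ref{e-norm}), (\ref{cb}) and (\ref{bures}) still make sense.

A version of the KSW theorem for this cone is given in \cite[Section 4.3]{SPM},
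with a note that the equality $\inf\|V-W\|_E^G=\beta_E^G(\Phi,\Psi)$ is not
asserted for general maps in $\F_G(A,B)$. Remark \ref{convex} yields this equality
by a change of variables.

\begin{corollary}
Theorem \ref{main} holds for all $\Phi,\Psi\in\F_G(A,B)$, the infimum being taken
over all common representations by $\sqrt{G}$-bounded operators.
\end{corollary}

\begin{proof}
The operator $S=(I+G)^{-1/2}$ maps $\H_A$ bijectively onto $\D(\sqrt{G})$, and
$\|S^{-1}\varphi\|^2=\|\varphi\|^2+\|\sqrt{G}\varphi\|^2$. Hence $V\mapsto VS$ is a
bijection from the $\sqrt{G}$-bounded operators onto the bounded ones. Likewise,
$\tilde\rho\mapsto\rho=S\tilde\rho S$ is a bijection from $\T_+(\H_A)$ onto its
subset of operators with finite energy, and
$$
\Tr\tilde\rho=\Tr\rho+\Tr G\rho,\qquad V\rho V^*=(VS)\tilde\rho(VS)^*.
$$
Thus $V$ represents $\Phi$ exactly when $VS$ is a Stinespring operator of the
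bounded CP map $\tilde\Phi(\tilde\rho)=\Phi(S\tilde\rho S)$. The same statements
hold on $\H_{AR}$ with $S\otimes I_R$ in place of $S$. So each quantity in Theorem
\ref{main} for $\Phi$, $\Psi$ and $\C$ equals the corresponding quantity for
$\tilde\Phi$, $\tilde\Psi$ and
$$
\tilde\C=\{\tilde\rho\in\T_+(\H_A)\,|\,S\tilde\rho S\in\C\}.
$$
This set is nonempty and convex, and $\Tr\tilde\rho\leq1+E$ on it. Remark
\ref{convex} completes the proof.
\end{proof}

\end{document}
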